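\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\check R}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The roots of Poincar\'e polynomials of even Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke operator, Poincar\'e series, totally positive unit, quiver Hecke algebra}
\begin{abstract}
We prove that every integral polynomial with negative roots, whose constant and leading coefficients equal 1, divides the Poincar\'e polynomial of an even Hecke operator. Hence the roots of these Poincar\'e polynomials are exactly the totally negative algebraic units. This proves a conjecture of Phung Ho Hai up to a cofactor.
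\end{abstract}
\maketitle

\section{Introduction}

A Hecke operator is a solution $R$ of the braid equation on $V\ot V$ with $(R+1)(R-q)=0$. We work in characteristic zero, with $q$ equal to 1 or not a root of unity. The operator defines a quantum exterior algebra $\Lambda_R$, whose Poincar\'e series we denote by $P_R$. It is called \emph{even} if $P_R$ is a polynomial with leading coefficient 1. In that case $R$ defines a quantum general linear group, and the roots of $P_R$ determine the dimensions of all its simple comodules. This paper determines which numbers occur as such roots.

Lyubashenko \cite{Lyu} and Gurevich \cite{Gur} showed that $P_R$ is reciprocal for even $R$. Gurevich realized the polynomials $1+at+t^2$, $a\ge2$, and their products. Phung Ho Hai \cite{Hai} (see also Davydov \cite{Dav}) proved that $P_R$ is always rational, with negative zeros and positive poles. At the end of \cite[Section 4]{Hai} he conjectured that every monic reciprocal integral polynomial with negative roots comes from an even Hecke operator. Dung and Hai \cite{DH} extended reciprocity to all closed operators, and listed the series whose numerator and denominator have degree at most 3. Roots of unity were treated by Skryabin \cite{Skr}, and Jones \cite{Jon} found new operators in positive characteristic.

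In the published examples of characteristic zero known to us, the roots lie in composita of quadratic fields. For unitary involutive operators they are rational \cite{LPW}. Our main result, Theorem \ref{main}, shows that no such restriction holds in general.

\begin{quote}
\emph{Let $f\in\Z[t]$ have only negative roots, and constant and leading coefficients equal to 1. Then $f$ divides $P_R$ for an even Hecke operator $R$ with $q=1$, defined over $\Q$.}
\end{quote}

Thus the roots are exactly the totally negative units, and every totally real number field is generated by one of them. We do not control the cofactor $P_R/f$. The conjecture in its exact form remains open, and so does the analogous question for a fixed $q\ne1$.

The proof rests on a new family of operators. We start from an involutive operator of categorical dimension zero, whose symmetric powers have dimensions $h_k$, and from integers $x_0<\dots<x_m$. Theorem \ref{even} produces an even operator with Poincar\'e polynomial
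\[
\det\big(H+(-1)^mtH^\top\big),\qquad H=(h_{x_j-x_i})_{0\le i,j\le m}.
\]
Section 5 shows that finitely many $h_k$ can be prescribed freely within a large region. Section 6 finds a matrix $H$ in that region for which the polynomial has a given root.

Several ideas are borrowed. We use the fusion of rational $R$-matrices \cite{KRS} and the action of quiver Hecke algebras found by Kang, Kashiwara and Kim \cite{KKK}. The involution comes from the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM}, and was suggested by Leclerc's imaginary modules \cite{Lec}. The complex in Section 4 generalizes the Koszul complex of \cite{Gur}, and its Euler characteristic is modelled on Happel's trace formula \cite{Hap}. Lemma \ref{waring} is an elementary relative of the Hilbert--Kamke theorem \cite{Kam}.

\section{Symmetries and their Poincar\'e series}

From now on the ground field is $\Q$. A \emph{symmetry} is a Hecke operator with $q=1$ on a finite-dimensional space. Put
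\[
\Lambda_R=T(V)/\langle\im(R+1)\rangle,\qquad S_R=T(V)/\langle\im(R-1)\rangle .
\]
Let $h_k$ be the dimension of the $k$th component of $S_R$, with $h_k=0$ for $k<0$. Let $p_k$ be the trace of a $k$-cycle on $V^{\ot k}$. Then
\begin{equation}\label{newton}
\sum_k h_kt^k=P_{-R}(t)=P_R(-t)^{-1}=\exp\sum_{k\ge1}p_kt^k/k .
\end{equation}
The algebra $S_R$ is Koszul \cite{Gur}. The \emph{rank} of an even symmetry is $\deg P_R$.

The sum $R\oplus R'$ acts by the flip on mixed tensors, and $P_{R\oplus R'}=P_RP_{R'}$. For the product $R\ot R'$ the traces $p_k$ are multiplied. So if $P_R=\prod(1+t_it)$ and $P_{R'}=\prod(1+t'_jt)$, then $P_{R\ot R'}=\prod(1+t_it'_jt)$. Sums and products of even symmetries are therefore even.

For $a\ge2$ let $G_a$ be Gurevich's symmetry with polynomial $1+at+t^2$. It is $1+\mathrm{coev}\circ\mathrm{ev}$ for a bilinear form $b$ on $\Q^a$ with $\mathrm{tr}(b^{-1}b^\top)=-2$. One can take $b=\left(\begin{smallmatrix}1&1\\-1&c\end{smallmatrix}\right)\oplus I_{a-2}$ with $c=(2-a)/(2+a)$.

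Let $\mathcal W$ be the class of symmetries $R'\oplus(-R'')$ with $R',R''$ even. They are closed \cite{Lyu,Gur}, that is, the underlying space generates a rigid symmetric category. Its categorical dimension there is
\[
p_0=\operatorname{rank}R'-\operatorname{rank}R''.
\]
Equivalently, the symmetry defines a monoidal functor from Deligne's category $\mathrm{Rep}(GL_{p_0})$ \cite{Del} to vector spaces. We call it \emph{$N$-balanced} if $p_0=0$ and the flip of $\Q^N$ is a summand of $R'$. Its symmetric algebra then has a polynomial ring in $N$ variables as a tensor factor. The same holds for the transposed symmetry.

\begin{lem}\label{filt}
Let $R$ be a symmetry on $V$, and let $M\subset V$ satisfy $R(M\ot V)=V\ot M$. Then $R$ induces symmetries on $M$ and $V/M$, and $P_R$ is the product of their Poincar\'e series.
\end{lem}

\begin{proof}
Filter $V^{\ot k}$ by the number of factors in $M$. The associated graded space is a direct sum indexed by the subsets of $\{1,\dots,k\}$, and the symmetric group permutes the summands accordingly. A $k$-cycle fixes only the empty and the full subset. So $p_k$ is additive, and \eqref{newton} applies.
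\end{proof}

\section{Rational $R$-matrices and quiver Hecke algebras}

In this section and the next we fix integers $x_0<\dots<x_m$, $m\ge1$, forming a set $X$. We also fix an $N$-balanced symmetry $s$ on a space $W$, with $N\ge2m+1$. The basic maps below come from $\mathrm{Rep}(GL_0)$. We normalize them there, so that the scalars do not depend on $W$. The sign $\doteq$ means equality up to a nonzero scalar or scalar function. A \emph{mate} of a map is obtained by moving tensor factors between source and target with evaluations and coevaluations.

For $c\in\Z$ take letters $W_c$ and $W_c^*$, which are copies of $W$ and $W^*$. Put
\[
\cR_{W_c,W_{c'}}(u)=s+1/w,\qquad w=u+c-c'.
\]
Define $\cR_{A^*,B}(u)$ and $\cR_{B,A^*}(-u)$ as the mates of $\cR_{B,A}(-u)$ and $\cR_{A,B}(u)$. For $A=W_c$ and $B=W_{c'}$ they have the form $s\mp E/w$, with $E=\mathrm{coev}\circ\mathrm{ev}$. Since $p_0=0$, these two mates are inverse to each other.

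Taking products, we get maps $\cR_{A,B}(u):A\ot B\to B\ot A$ for all words $A,B$. They satisfy the Yang--Baxter equation with additive parameters, and $\cR_{B,A}(-u)\cR_{A,B}(u)\doteq1$. Call a map $f:B\to B'$ \emph{natural} if $(f\ot1)\cR_{A,B}\doteq\cR_{A,B'}(1\ot f)$ for all $A$. Evaluations and coevaluations on both sides are natural, hence so are mates of natural maps. Specializations of $R$-matrices are natural by the Yang--Baxter equation. The $R$-matrices descend to kernels, images and cokernels of natural maps.

For $x\le y$ let $[x,y]=S^{y-x}W$ be the image of the symmetrizer
\[
W_{y-1}\ot\dots\ot W_x\longrightarrow W_x\ot\dots\ot W_{y-1},
\]
which is a specialized $R$-matrix. Put $[y,x]=[x,y]^*$. We call these objects \emph{segments}. For $a\le b\le c$, inclusion and multiplication are natural maps
\[
\Delta:[a,c]\to[a,b]\ot[b,c],\qquad \mu:[b,c]\ot[a,b]\to[a,c].
\]
By taking mates we define them for all \emph{cyclic triples} $(a,b,c)$, meaning cyclic permutations of weakly increasing ones. The maps $\Delta$ are coassociative. Every $\Delta$ is injective and every $\mu$ is surjective, because the symmetric algebras of $W$ and $W^*$ contain linear non-zero-divisors.

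Let $x<y$ and $x'<y'$. Let $\pi_k$ project $[x,y]\ot[x',y']$ to its two-row component with second row of length $k$. The formula of \cite{KRS} reads, after normalization,
\begin{equation}\label{krs}
\cR_{[x,y],[x',y']}(u)=s\circ\sum_{k=0}^{\min(y-x,\,y'-x')}\ \prod_{j=0}^{k-1}\frac{u+x-y'+j}{u+y-x'-j}\ \pi_k .
\end{equation}
For segments $A,B$ of nonzero length, let $\psi_{A,B}(u)$ be a multiple of $\cR_{A,B}(u)$ which is regular and nonzero at $u=0$. Let $d(A,B)$ be the order of vanishing of the scalar $\psi_{B,A}(-u)\psi_{A,B}(u)$ at 0.

\begin{lem}\label{rm}
\begin{enumerate}
\item[(i)] One can take $\psi_{A,A}(0)=1$ and $\psi_{A,A}(-u)\psi_{A,A}(u)=1$.
\item[(ii)] If $x<y\le x'<y'$, then $d([x,y],[x',y'])=\delta_{yx'}$. If $x'\le x<y\le y'$, then $d([x,y],[y',x'])=\delta_{xx'}+\delta_{yy'}$.
\item[(iii)] For a cyclic triple with $a\ne b\ne c$, we have $\psi_{[b,c],[a,b]}(0)\doteq\Delta\mu$.
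\item[(iv)] For $x<y\le v<w$, as maps $[x,y]\ot[v,x]\to[v,w]\ot[w,y]$,
\[
(1\ot\mu)\big(\psi_{[x,y],[v,w]}(0)\ot1\big)(1\ot\Delta)\doteq\Delta\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{krs} and its dual give (i). The formula also gives the first half of (ii), and (iii) for increasing triples.

For nested segments, the operator \eqref{krs} and its inverse are regular at 0. So their mates are regular and nonzero there. Before normalization, the mates of the two opposite $R$-matrices were mutually inverse. Hence after normalization their product is
\[
\prod_{c=x}^{y-1}\prod_{c'=x'}^{y'-1}\Big(1-\frac1{(u+c-c')^2}\Big)^{-1}
=\frac{(u+x-x')(u+y-y')}{(u+y-x')(u+x-y')}.
\]
This proves the second half of (ii).

Let $x<y\le w$, and embed $[x,w]$ in $[x,y]\ot[y,w]$. The cases already treated give $\cR_{[x,w],[x,y]}(0)=(1\ot\mu)(\Delta\ot1)$. Its mate is $\Delta\mu$, which proves (iii) for $(w,x,y)$. The other rotation is the mirror image of this one.

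For (iv) put $A=[x,y]$. By naturality,
\[
(1\ot\psi_{A,[w,x]})(\psi_{A,[v,w]}\ot1)(1\ot\Delta)=c(u)\,(\Delta\ot1)\,\psi_{A,[v,x]} .
\]
The scalar $c(u)$ is regular at 0, since $\Delta$ is injective. So is the scalar in the corresponding identity for the opposite crossings. By (ii),
\[
d(A,[v,x])=d(A,[v,w])+d(A,[w,x]),
\]
so the product of the two scalars does not vanish at 0. Thus $c(0)\ne0$. Now set $u=0$, apply (iii) and coassociativity, and cancel the injection $1\ot\Delta$.
\end{proof}

Put $r=m+1$ and consider the closed chain of segments
\[
L_i=[x_{i-1},x_i]\quad(1\le i\le m),\qquad L_r=[x_m,x_0].
\]
Let $V^{(n)}$ be the quotient of $(L_1\ot\dots\ot L_r)^{\ot n}$ by the images of $\Delta$ at all $nr-1$ pairs of adjacent factors. Put $V_X=V^{(1)}$.

\begin{prop}\label{inv}
A scalar multiple of $\cR_{V_X,V_X}(u)$ is regular at $0$, and its value there is a symmetry $R_X$. The scalar does not depend on $W$. The $n$th component of $S_{R_X}$ is $V^{(n)}$.
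\end{prop}

\begin{proof}
By Lemma \ref{rm}(ii), $d_{ij}=d(L_i,L_j)$ is the number of edges between $i\ne j$ in a cycle of length $r$. Write $\psi_{ij}=\psi_{L_i,L_j}$, and normalize so that $\psi_{ji}(-u)\psi_{ij}(u)=u^{d_{ij}}$ for $i<j$. Consider
\[
\mathbb V=\bigoplus_\nu(L_{\nu_1}\ot\dots\ot L_{\nu_{2r}})[[z_1,\dots,z_{2r}]],
\]
where $\nu$ runs over the words in which each of $1,\dots,r$ occurs twice. Let $\varphi_k$ apply $\psi_{\nu_k\nu_{k+1}}(z_k-z_{k+1})$ and then exchange $z_k$ and $z_{k+1}$. These operators satisfy the braid relations. Put
\[
\tau_k=\varphi_k\ \text{ if }\nu_k\ne\nu_{k+1},\qquad
\tau_k=(z_k-z_{k+1})^{-1}(\varphi_k-1)\ \text{ otherwise}.
\]
By Lemma \ref{rm}(i), $\tau_k$ preserves $\mathbb V$.

As in \cite{KKK}, the operators $z_k,\tau_k$ and the projections $1_\nu$ give an action of the quiver Hecke algebra $\mathcal K$ \cite{KL,Rou} with polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)=(u-v)^{d_{ij}}$, $i<j$. The verification is that of the polynomial representation: it uses only the braid relations and the values of $\varphi_k^2$. Recall that $\mathcal K$ is graded, with $\deg z_k=2$, and with $\deg\tau_k1_\nu$ equal to $-2$ for equal letters and to $d_{\nu_k\nu_{k+1}}$ otherwise.

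Let $\omega=(1,\dots,r,1,\dots,r)$. Let $F$ be the right $\mathcal K$-module generated by $v=v1_\omega$ with the relations
\[
v\tau_k=v(z_k-z_{k+1})=0\quad(k\ne r),\qquad v(z_1+z_{2r})=0 .
\]
Let $z$ be its endomorphism $v\mapsto vz_1$. By the basis theorem for $\mathcal K$, the module $F$ is free over $\Q[z]$, with basis $v\tau_w$ indexed by shuffles. Exactly two shuffles return the word $\omega$: the identity, and the exchange $w$ of the two halves. So $F1_\omega$ has the basis $v,v\tau_w$. Both vectors have degree zero, because $\sum_{i\ne j}d_{ij}=2r$.

We have $\varphi_w\tau_k=\tau_{w(k)}\varphi_w$ for $k\ne r$. Hence $v\mapsto v\varphi_w$ defines an endomorphism $\Phi$ of $F$, which anticommutes with $z$. It has degree $2r$, and $\Phi^2=\pm(2z)^{2r}$. Therefore
\[
\Phi(v)=z^r(\alpha\,v\tau_w+\beta\,v),\qquad\alpha,\beta\in\Q .
\]
Here $\alpha\ne0$, since the leading term of $\varphi_w$ is $\tau_w$ times $r$ differences of variables from opposite halves. So $z^{-r}\Phi$ induces a non-scalar endomorphism $\sigma$ of $F_0=F/zF$, whose square is a nonzero scalar.

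Let $U$ be the one-dimensional module of word $\omega$ on which all $z_k,\tau_k$ vanish. The space $\mathrm{Hom}(F_0,U)$ is a line. Rescale $\sigma$ so that it acts on this line by 1. Then $\sigma^2=1$, and $F_0=F_+\oplus F_-$. Each summand is generated by its one-dimensional $\omega$-component.

The module $F_0$ is the convolution square of a one-dimensional module. It is therefore self-dual \cite[Theorem 2.2]{LV}, so it has a unique submodule isomorphic to $U$. That submodule is the $\omega$-component of $F_+$ or of $F_-$, hence it is the whole summand. It is not $F_-$, since $\mathrm{Hom}(F_-,U)=0$. Thus $\operatorname{coker}(\sigma-1)=U$.

Now apply the right exact functor $-\ot_{\mathcal K}\mathbb V$. By Lemma \ref{rm}(iii) it sends $F$ to $(V_X\ot V_X)[[z]]$ and $U$ to $V^{(2)}$. It sends $\Phi$ to a multiple of $\cR_{V_X,V_X}(2z)$, followed by $z\mapsto-z$. Let $R_X$ be the image of $\sigma$. It is an involution, and it satisfies the braid equation by specialization. Finally $\operatorname{coker}(R_X-1)=V^{(2)}$, which identifies the quadratic relations of $S_{R_X}$.
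\end{proof}

\section{Koszul complexes and even symmetries}

Let $h_k=\dim S^kW$, and put
\[
H_X=(h_{x_j-x_i})_{0\le i,j\le m},\qquad D_X(t)=\det\big(H_X+(-1)^mtH_X^\top\big).
\]
The matrix $H_X$ is unitriangular, so $D_X$ has degree $m+1$ and constant and leading coefficients 1. Write $X_i=\{x_i,\dots,x_m\}$. In particular $D_{X_m}=1+t$.

The transposes of the maps $\Delta$ make $A=\bigoplus_k(S^kW)^*$ an algebra, namely the symmetric algebra of the transposed symmetry. Extend $X$ to a strictly increasing sequence $(x_i)_{i\in\Z}$. Let
\[
\widetilde B=\bigoplus_{i\le j}A_{x_j-x_i}
\]
be the corresponding triangular matrix algebra, and $B$ its part with indices in $[0,m]$. Right actions raise the index and left actions lower it. All modules will have finite-dimensional components. The simple modules are denoted by $\Q_i$.

For $i\le j$ let $Q_{ij}$ now denote the quotient of $[x_i,x_{i+1}]\ot\dots\ot[x_{j-1},x_j]$ by the images of $\Delta$ at adjacent pairs, with $Q_{ii}=\Q$. Its dual $C_{ij}$ is the common kernel of the adjacent multiplications. Let $J_{ji}$ be the linear dual of $[x_j,x_i]$ for $i\le j$, and zero otherwise. The transposes of $\Delta$ make $J$ a $\widetilde B$-bimodule. On each side separately, the action is that of $A$ on its graded dual $A^*$.

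Call a module \emph{$n$-deep} if its $\Tor_p^{\widetilde B}$ with every $\Q_i$ vanishes for $p<n$.

\begin{lem}\label{kos}
\begin{enumerate}
\item[(i)] $\Tor^{\widetilde B}(Y,Z)$ is computed by the Koszul complex with terms $\bigoplus_{j-i=p}Y_i\ot C_{ij}\ot Z_j$. The same holds for $B$, and the matrix $((-1)^{j-i}\dim C_{ij})_{0\le i,j\le m}$ is inverse to $H_X$.
\item[(ii)] The modules $J_{\bullet i}$ and $J_{j\bullet}$ are $N$-deep.
\item[(iii)] Let $Y$ and $Z$ be $(m+1)$-deep, with $Y_i=0$ for $i>m$. Then their restrictions to $B$ satisfy $\Tor_p^B(Y,Z)=0$ for $p\ne m$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ is Koszul, $A_1^{\ot n}$ has a basis adapted to all $n-1$ subspaces of relations \cite[Chapter 2, Theorem 4.1]{PP}. Label a basis vector by the set of positions whose relation subspace contains it. A product $A_{c_1}\ot\dots\ot A_{c_l}$ then has as a basis the vectors whose label consists of cut points. The multiplications become coordinate projections.

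Consider the complex of free $A$-modules $\mathcal P_p=C_{l,l+p}\ot A$. Let $c_1<c_2<\cdots$ be the cut points $c_p=x_{l+p}-x_l$. The basis vectors of $\mathcal P_p$ have label $\{c_1,\dots,c_{p-1}\}$ or $\{c_1,\dots,c_p\}$. The differential keeps the former and kills the latter. So the complex is exact at $C_{l,l+p}\ot A_c$ if $c\ge x_{l+p+1}-x_{l+p}$, and also if $c=0<p$. In the degrees $x_j-x_l$ this gives a linear resolution of $\Q_l$. Thus $\widetilde B$ and $B$ are Koszul, which is (i).

It also follows that each homology module of $\mathcal P$ is finite-dimensional. As $A$ has a central regular sequence of length $N$, we have $\Tor^A_p(\Q,A^*)=0$ for $p<N$. Hence $\mathcal P\ot_AA^*$ has no homology below degree $N$. One of its graded components computes $\Tor^{\widetilde B}(\Q_l,J_{\bullet i})$. This and the mirror argument prove (ii).

For (iii), let $Y^+\subset Y$ be the part with indices $\ge0$, and $Z^-\subset Z$ the part with indices $\le m$. Let $Y^-$ and $Z^+$ be the quotients. By (i), $\Tor^B(Y,Z)=\Tor^{\widetilde B}(Y^+,Z^-)$, and this vanishes above degree $m$. Both $Y^+$ and $Z^+$ are unions of finite-dimensional submodules. For $p<m$, deepness therefore gives surjections
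\[
\Tor^{\widetilde B}_{p+2}(Y^-,Z^+)\to\Tor^{\widetilde B}_{p+1}(Y^+,Z^+)\to\Tor^{\widetilde B}_p(Y^+,Z^-).
\]
The first group is zero by (i), since $i<0$ and $j>m$ imply $j-i\ge m+2$.
\end{proof}

\begin{prop}\label{series}
$P_{R_X}(t)=D_X(t)/D_{X_1}(-t)$.
\end{prop}

\begin{proof}
Define right $\widetilde B$-modules by $Y^{(0)}=\Q_0$ and $Y^{(n+1)}=\Tor_m^B(Y^{(n)},J)$. We claim that $\Tor^B_p(Y^{(n)},J)=0$ for $p\ne m$. For $n=0$ this follows from Lemma \ref{kos}(i) and (ii). If it holds for $n$, the Koszul complex is a coresolution of $Y^{(n+1)}$ of length $m$ by $N$-deep modules. So $Y^{(n+1)}$ is $(N-m)$-deep, and Lemma \ref{kos}(iii) gives the claim for $n+1$.

By induction, $Y^{(n)}_0$ is the common kernel of the transposed maps $\Delta$ on $(C_{0m}\ot J_{m0})^{\ot n}$. That is, it is the dual of $V^{(n)}$. Taking Euler characteristics, each step multiplies the dimension vector over $B$ by $(-1)^mH_X^{-1}H_X^\top$. The first column of $H_X$ is the first unit vector, so
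\[
\sum_n\dim V^{(n)}t^n=\Big(\big(H_X-(-1)^mtH_X^\top\big)^{-1}\Big)_{00}=\frac{D_{X_1}(t)}{D_X(-t)} .
\]
Now use Proposition \ref{inv} and \eqref{newton}.
\end{proof}

To remove the denominator we need a second description of $Q_{ij}$. For $0\le i<j\le m$, move $L_{i+1}$ to the right end using the maps $\psi(0)$. This induces a map $Q_{ij}\to Q_{i+1,j}\ot L_{i+1}$. Iterating gives $\iota:Q_{ij}\to L_j\ot\dots\ot L_{i+1}$.

\begin{lem}\label{rib}
The map $\iota$ is an isomorphism onto the common kernel of the adjacent maps $\mu$.
\end{lem}

\begin{proof}
Restore the spectral parameters. Let $y_1,\dots,y_n$ be their differences along the edges of the path $i+1,\dots,j$, and put $\mathcal O=\Q[[y_1,\dots,y_n]]$. Orderings of the factors which induce the same orientation of the path are identified by the invertible maps $\psi$. We obtain a cube of free $\mathcal O$-modules. Along direction $k$ it has maps $\alpha_k$ and $\beta_k$ in opposite senses, with $\alpha_k\beta_k=\beta_k\alpha_k=y_k$. Maps in different directions commute.

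The space $Q_{ij}$ is the cokernel of all the $\beta_k$ at the initial vertex, and $\iota$ is $\alpha_1\cdots\alpha_n$ modulo $(y)$. So its image is killed by the maps $\mu$.

The cokernels of $\alpha_1$ and $\beta_1$ are killed by $y_1$ and have projective dimension at most one. Hence they are free over $\mathcal O/(y_1)$. It follows that $\alpha_1$ embeds $\operatorname{coker}\beta_1$ as a direct summand of its target modulo $y_1$. The cokernels of $\beta_1$ form a cube of the same kind in $y_2,\dots,y_n$. By induction, $\iota$ is injective.

Finally, Lemma \ref{kos}(i), applied to $A$ and to $S(W)$, gives the same alternating sum of products of the $h_k$ for the dimensions of the two spaces.
\end{proof}

\begin{thm}\label{even}
Let $h_k$ be the dimensions of the symmetric powers of a $(2m+1)$-balanced symmetry, and let $X$ be a set of $m+1$ integers. Then $D_X$ is the Poincar\'e polynomial of an even symmetry.
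\end{thm}

\begin{proof}
For $0\le i\le j\le m$ put $K_{ij}=Q_{ij}\ot[x_j,x_i]$. Define $\mathrm d:K_{ij}\to K_{i,j+1}$ by applying $\Delta$ to the last factor. Define $\partial:K_{ij}\to K_{i+1,j}$ by moving $L_{i+1}$ to the right end of $Q_{ij}$ and applying $\mu:L_{i+1}\ot[x_j,x_i]\to[x_j,x_{i+1}]$.

Row $i$ is dual to the complex computing $\Tor^B(\Q_i,J_{\bullet i})$. By Lemma \ref{kos}(ii) it is exact except at $j=m$. By Lemma \ref{rib}, column $j$ is a Koszul complex of the same kind, for the algebra $S(W)$ and the sequence $-x_j<\dots<-x_0$. So it is exact except at $i=0$.

For $i<j$, Lemma \ref{rm}(iv) gives $\partial\mathrm d\doteq\mathrm d\partial$ on $K_{ij}$. On $K_{ii}$, the map $\partial\mathrm d$ is the categorical dimension of a positive symmetric power of $W$, which is zero. After rescaling the maps $\partial$ we have a double complex.

Its columns show that its total cohomology vanishes above degree $m$. Its rows show that this cohomology, from degree $m$ on, is that of the complex
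\[
V_{X_0}\xrightarrow{\ \partial\ }V_{X_1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }V_{X_m}=\Q .
\]
Let $M_i\subset V_{X_i}$ be the kernel of $\partial$. We obtain exact sequences
\[
0\to M_i\to V_{X_i}\to M_{i+1}\to0 .
\]
The map $\partial$ is natural, so Lemma \ref{filt} applies to $M_i\subset V_{X_i}$.

We show by descending induction that $M_i$ has Poincar\'e series $D_{X_i}$. This holds for $i=m$, with $R_{X_m}=1$. Assume it for $i+1$. By naturality, $\partial\ot\partial$ intertwines the normalized $R$-matrices of Proposition \ref{inv} up to a scalar function, which does not depend on $W$. Since $\partial\ne0$ and both limits are involutions, this function has a value $\epsilon=\pm1$ at zero.

If $\epsilon=-1$, the quotient $V_{X_i}/M_i$ has series $D_{X_{i+1}}(-t)^{-1}$. Then Proposition \ref{series} and Lemma \ref{filt} give the assertion.

If $\epsilon=1$, then $M_i$ has series
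\[
\frac{D_{X_i}(t)}{D_{X_{i+1}}(t)\,D_{X_{i+1}}(-t)} .
\]
By \cite{Hai}, this has no negative pole, while all roots of $D_{X_{i+1}}$ are negative. So $D_{X_i}=(1+t)D_{X_{i+1}}$, and $\dim M_i=\dim M_{i+1}+1$ for every $W$. Take for $W$ the sum of the flip of $\Q^N$ and its negative, and let $N\to\infty$. Then $\dim K_{ab}$ grows like a positive multiple of $N^{2(x_b-x_a)}$, since $Q_{ab}$ is a nonzero Schur functor of $W$. Hence $\dim M_i$ grows like $N^{2(x_m-x_i)}$, faster than $\dim M_{i+1}$. This contradiction shows that $\epsilon=-1$.

The required symmetry is the restriction of $R_X$ to $M_0$.
\end{proof}

\section{Prescribing the dimensions of symmetric powers}

Let $\Omega_n\subset\RR^n$ be the open set of those $\eta$ for which $1+\eta_1t+\dots+\eta_nt^n$ has $n$ distinct negative roots. We show that all integer points in a large weighted dilate of a compact subset of $\Omega_n$ can be used in Theorem \ref{even}.

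For $R\in\mathcal W$ put $\bp(R)=(p_0,p_1,\dots,p_n)$. This vector is additive under sums. Let $\Gamma_n\subset\Z^{n+1}$ be the group generated by all $\bp(R)$. It is a ring under coordinatewise multiplication, because products of even symmetries are even and $p_k(-R)=(-1)^{k-1}p_k(R)$. It has finite index, because $p_k(G_a)$ is a polynomial in $a$ of degree $k$.

For $h\in\Z^n$, define integers $p_k(h)$ from $1+\sum h_kt^k$ by \eqref{newton}. Call $h$, or this truncated series, \emph{admissible} if $(0,p_1(h),\dots,p_n(h))\in\Gamma_n$. Admissibility is a congruence condition on $h$.

\begin{lem}\label{waring}
Let $C\subset\Omega_n$ be compact and $N\ge1$. For all large $T$, every admissible $h$ with $(h_k/T^k)_k\in C$ is the sequence $h_1,\dots,h_n$ of an $N$-balanced symmetry.
\end{lem}

\begin{proof}
Let $\Pi\subset\RR^n$ be the open set of vectors $(\sum_i\alpha_i^k)_{1\le k\le n}$ with $\alpha_1>\dots>\alpha_n>0$. Put $f(a)=(p_k(G_a))_{1\le k\le n}$, so that $f_k(a)=a^k+O(a^{k-1})$.

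We first prove the following claim. For compact $C'\subset\Pi$ there are a constant $c$ and a function $l(T)=O(\log T)$ such that every $y$ with $(y_k/T^k)\in C'$ lies within $c$ of a sum of exactly $l(T)$ vectors $f(a)$, $a\ge2$.

Enlarge $C'$ so that it has an interior point $\pi$. Put $T_1=T^{1-1/(2n)}$. If $T$ exceeds a constant $T_*$, then
\[
y_k-\pi_kT_1^k=T^k\sum_i\alpha_i^k\qquad(1\le k\le n),
\]
with $\alpha$ in a fixed compact set of positive tuples. Subtracting $\sum_if(\lfloor T\alpha_i\rfloor)$ from $y$ leaves $y'_k=\pi_kT_1^k+O(T^{k-1})$. As $T^{k-1}=o(T_1^k)$, we have $(y'_k/T_1^k)\in C'$, provided $T_*$ is large. Repeat this until the scale falls below $T_*$. The claim follows.

Only finitely many $\gamma\in\Gamma_n$ have $\gamma_0=0$ and norm at most $c$. Each is a difference of two vectors $\bp(R)$. So there is $R_0\in\mathcal W$ with $p_0=0$ such that each $\bp(R_0)+\gamma$ equals $\bp(R_\gamma)$ for an $N$-balanced $R_\gamma$.

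The vector $((-1)^{k-1}p_k(h)/T^k)_k$ lies in a compact subset of $\Pi$. Take for $C'$ a compact neighbourhood of that subset. Subtract from $(0,p_1(h),\dots,p_n(h))$ the vectors of $R_0$ and of the flip of $\Q^{2l(T)}$. This changes it by $O(\log T)$. By the claim, subtracting $l(T)$ vectors $\bp(-G_a)$ then leaves one of the vectors $\gamma$. The sum of $R_\gamma$, the flip and these symmetries $-G_a$ has the required properties.
\end{proof}

We now feed Theorem \ref{even} back into this lemma to remove the congruence condition.

\begin{lem}\label{dense}
Every $h\in\Z^n$ is admissible.
\end{lem}

\begin{proof}
Each congruence class meets the region of Lemma \ref{waring} when $C$ has an interior point and $T$ is large. So Theorem \ref{even} has the following consequence.

\smallskip
$(*)$ \emph{If $h$ is admissible, of length at least $x_m-x_0$, then modulo any positive integer the polynomial $D_X$ formed from $h$ is congruent to $P_R$ for an even symmetry $R$ of rank $m+1$.}
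\smallskip

We first show that $(1,0,\dots,0)\in\Gamma_n$. Fix a prime $p$ and put $e=p^2$. The series
\[
g(t)=\frac{1-3t+t^2}{(1-t)^2}=1-\sum_kkt^k
\]
is a quotient of the series $\sum h_kt^k$ of two even symmetries of rank 2. So all truncations of its powers are admissible. Put $g_m=g^{1+e+\dots+e^{m-1}}$ and $g_0=1$. Modulo $p$ we have $g_m(t)\equiv g(t)g_{m-1}(t^e)$, whence
\[
[t^{el}]g_m\equiv[t^l]g_{m-1},\qquad[t^{1+el}]g_m\equiv-[t^l]\frac{g_{m-1}}{1-t}.
\]
The coefficient of $t^k$ in $g/(1-t)$ is $1-k(k+1)/2$, which vanishes modulo $p$ if $k\equiv1\pmod e$. So the last expression vanishes if $m\ge2$ and $l\equiv1\pmod e$. It equals $-1$ if $l=0$.

Take $x_i=\sum_{0\le j<i}e^j$. The coefficient of $t^{x_j-x_i}$ in $g_m$ is then congruent to $-1$ for $j=i+1$, and to 0 for $j>i+1$. Thus $H_X$ is bidiagonal modulo $p$. For the bidiagonal matrix $H$ with entries $1$ and $-1$,
\begin{equation}\label{bidiag}
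\det(H+\lambda H^\top)=1+\lambda+\dots+\lambda^{m+1}.
\end{equation}

Choose $m\ge n$ odd with $p\nmid m+2$. Apply $(*)$ and add a line. We get an even symmetry of rank $m+2$ with polynomial congruent to $1+t^{m+2}$. Its vector $\bp$ is congruent to $(m+2,0,\dots,0)$ modulo $p$. Suitable powers of this vector converge $p$-adically to $(1,0,\dots,0)$. This holds for all $p$, and $\Gamma_n$ is a subring of finite index. Hence $(1,0,\dots,0)\in\Gamma_n$, for every $n$.

The admissible truncated series therefore form a group which contains $P_R(t)$ and $P_R(-t)$ for all even $R$. In particular $1-t$ is admissible. Apply $(*)$ to it, with $X=\{0,\dots,m\}$ and a sufficiently divisible modulus. By \eqref{bidiag}, all the series $1-t^k$ are admissible. They generate the group of truncated integral series with constant term 1.
\end{proof}

\section{The roots of Poincar\'e polynomials}

It remains to find integer matrices $H_X$, in the region of Lemma \ref{waring}, for which $D_X$ has a prescribed root. We take $X$ to consist of three distant clusters. The off-diagonal blocks of $H_X$ are then so large that a real solution can be rounded to an integral one.

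\begin{lem}\label{round}
Let $d\ge1$, $k=4d$ and $c\ge1$. There is $c'$ with the following property, for all large $T$ and all integers $b\ge T^{c'}$. Put $Y=b^2$.

Let $A_1,A_2,A_3\in M_k(\Z)$, $\Theta\in GL_d(\Z)$ and $\beta,\beta',\zeta\in GL_k(\RR)$. Let $\xi$ be a real $k\times d$ matrix of rank $d$. Suppose that these matrices, the inverses of $\Theta,\beta,\beta',\zeta$, and a left inverse of $\xi$ have norm at most $T^c$. Suppose also that $\bar H=A_2-\beta'\zeta^{-1}\beta$ satisfies
\[
\bar H\xi=\bar H^\top\xi\Theta,\qquad\xi^\top\bar H\xi=0 .
\]
Then there are integer matrices $B,B',Z$, with $B/Y$, $B'/Y$, $Z/Y^2$ within $T^{-c}$ of $\beta,\beta',\zeta$, such that every eigenvalue of $\Theta$ is a root of $\det(H-tH^\top)$, where
\[
H=\begin{pmatrix}A_1&B&Z\\0&A_2&B'\\0&0&A_3\end{pmatrix}.
\]
\end{lem}

\begin{proof}
We construct an integer matrix $v$ of rank $d$, with blocks $v_1,v_2,v_3$, such that $Hv=H^\top v\Theta$. Put
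\[
\xi_1=-\zeta^{-\top}\beta'^{\top}\xi,\qquad\xi_2=\xi,\qquad\xi_3=-\zeta^{-1}\beta\xi .
\]
Then
\begin{equation}\label{limit}
\begin{gathered}
\xi_1^\top\beta\xi_2=-\xi_2^\top A_2\xi_2,\qquad
\beta'\xi_3=(\beta^\top\xi_1+A_2^\top\xi_2)\Theta-A_2\xi_2,\\
\zeta\xi_3=-\beta\xi_2,\qquad\xi_1^\top\zeta=-\xi_2^\top\beta' .
\end{gathered}
\end{equation}
Let $P=T^\kappa$, with $\kappa$ to be chosen. Exponents $O(1)$ will depend only on $c$ and $d$. Exponents $O_\kappa(1)$ may also depend on $\kappa$. Each $\xi_i$ has a left inverse of norm $T^{O(1)}$.

\emph{Choice of $v$.} Within $O(T)$ of $P\xi_i$ there is an integer matrix $u_i$ whose first two $d\times d$ blocks have coprime determinants. To find it, make the first block nonsingular, with determinant $D$. Then adjust the diagonal of the second block, entry by entry, so that its leading principal minors are prime to $D$. This is possible because the gaps between integers prime to $D$ are $O_\varepsilon(|D|^\varepsilon)$.

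By B\'ezout's identity, $u_i$ has an integer left inverse $\ell_i$ of norm $T^{O_\kappa(1)}$, which uses only the first $2d$ rows. Put
\[
v_1=u_1,\qquad v_2=Yu_2+(0,\ 0,\ bI_d,\ I_d)^\top,\qquad v_3=u_3 .
\]
Every integer row $w$ of size $YT^{O_\kappa(1)}$ equals $av_2$ for an integer row $a$ of size $bT^{O_\kappa(1)}$. Indeed, write $w\equiv w_0+bw_1\pmod Y$, with entries in $[0,b)$. Then $w-(0,0,w_1,w_0)v_2=Yw_2$, with $w_2$ integral of size $bT^{O_\kappa(1)}$. Finally $Yw_2=w_2\ell_2v_2$.

\emph{The equations.} Put $g_i=v_i^\top A_iv_i$. We solve successively for $B$, $B'$ and $Z$:
\begin{align}
v_1^\top Bv_2&=-g_1-g_2-\Theta^{-\top}g_3^\top,\label{e1}\\
B'v_3&=(B^\top v_1+A_2^\top v_2)\Theta-A_2v_2,\label{e2}\\
Zv_3&=A_1^\top v_1\Theta-A_1v_1-Bv_2,\label{e3}\\
v_1^\top Z&=\Theta^{-\top}v_3^\top A_3^\top-v_3^\top A_3-v_2^\top B' .\label{e4}
\end{align}
The last three equations together say that $Hv=H^\top v\Theta$. The first two imply $v_2^\top B'v_3=-g_1^\top\Theta-g_2-g_3$. Hence \eqref{e3} and \eqref{e4} are compatible: both prescribe
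\[
v_1^\top Zv_3=g_1^\top\Theta+g_2+\Theta^{-\top}g_3^\top .
\]

\emph{Real solutions.} Divide the four equations by $P^2Y^2$, $PY$, $PY^2$ and $PY^2$ respectively. In the unknowns $B/Y$, $B'/Y$, $Z/Y^2$ they become \eqref{limit}, up to errors $T^{O(1)}/P$, provided $b\ge P$. The matrices $v_1/P$, $v_2/(PY)$, $v_3/P$ have real left inverses of norm $T^{O(1)}$ when $\kappa$ is large. So each stage has a real solution whose normalized distance from $\beta$, $\beta'$ or $\zeta$ is at most $T^{O(1)}$ times the error accumulated so far. At the last stage, correct \eqref{e3} first. By compatibility, correcting \eqref{e4} does not disturb it.

\emph{Rounding.} Mark the real solution at each stage by a star, and round it before going on to the next stage.

The matrix $v_1^\top B^*v_2$ is integral. By the property of $v_2$ proved above, there is an integer matrix $E$ within $bT^{O_\kappa(1)}$ of $v_1^\top B^*$ with $Ev_2=v_1^\top B^*v_2$. Put
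\begin{align*}
B&=\lfloor B^*\rfloor+\ell_1^\top\big(E-v_1^\top\lfloor B^*\rfloor\big),\\
B'&=B'^*+\big(\lfloor B'^*\rfloor-B'^*\big)(1-v_3\ell_3),\\
Z&=Z^*+(1-v_1\ell_1)^\top\big(\lfloor Z^*\rfloor-Z^*\big)(1-v_3\ell_3).
\end{align*}
These matrices solve the same equations. They are integral, because $B'^*v_3$, $Z^*v_3$ and $v_1^\top Z^*$ are integral. Each rounding changes the normalized matrix by at most $T^{O_\kappa(1)}/b$.

The total error is thus $T^{O(1)}/P+T^{O_\kappa(1)}/b$. Choose first $\kappa$ and then $c'$ large.
\end{proof}

Let $\mathcal U$ be the set of $\theta>0$ such that $P_R(-\theta)=0$ for some even symmetry $R$. By reciprocity and the product construction of Section 2, $\mathcal U$ is a multiplicative group.

\begin{prop}\label{ball}
Let $K$ be a totally real field of degree $d\ge3$, and let $\varrho>0$. There is a point $o\in\RR^d$ with coordinate sum zero, such that $\mathcal U$ contains every totally positive unit of $K$ whose logarithmic embedding lies within $\varrho$ of $o$.
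\end{prop}

\begin{proof}
\emph{The set $X$.} Put $k=4d$. Let $y_j=j$ for $1\le j<k$, and let $y_k=1+\sum_{j=2}^d(k+1-2j)$, which exceeds $k$. The numbers $w_j=y_{k+1-j}-y_j$ decrease strictly, and
\begin{equation}\label{wsum}
w_1=w_2+\dots+w_d .
\end{equation}
Put $g=y_k+1$, and let $L$ be a large even integer depending only on $d$. Let $X$ consist of the three clusters
\[
gi,\qquad L+y_i,\qquad2L+gki\qquad(1\le i\le k).
\]
Then $m=3k-1$ is odd, so $D_X=\det(H_X-tH_X^\top)$. The differences within a cluster are less than $gk^2$. The differences between points of different clusters are larger than this and pairwise distinct. Put $n=x_m-x_0$.

\emph{A concave function.} For a function $\phi$ on $\{0,\dots,n\}$ and $0\le j\le k$, put
\[
l_j=\sum_{i=0}^{k+j-1}\phi(x_{i+2k-j}-x_i),
\]
and let
\[
\Sigma(\phi)=(l_0+l_k)-2(l_1+l_{k-1})+(l_d+l_{k-d}).
\]
We need a strictly concave $\phi$ with $\phi(0)=0$ and $\Sigma(\phi)=0$. By perturbation and interpolation, it is enough to find concave functions vanishing at 0 for which $\Sigma$ has either sign.

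The largest difference $a_0$ occurring in $l_0$ exceeds all those in the other $l_j$. So $\Sigma<0$ for $\phi(a)=-\max(a-a_0+1,0)$.

Now take $\phi(a)=-\max(a-3L/2,0)$. Only differences between the two outer clusters contribute, and each sum $l_j+l_{k-j}$ contains $k$ of them. Passing from $j-1$ to $j$ increases this sum by $g(k+1)(k+1-2j)$. Hence $\Sigma=g(k+1)(y_k-k)>0$. Fix a function $\phi$ as required.

\emph{A real family.} Let $\mu=(\mu_1,\dots,\mu_d)$ range over the compact set on which
\[
\mu'=(-\mu_1,\ \mu_2-\mu_1,\ \dots,\ \mu_d-\mu_{d-1})
\]
has norm at most $\varrho+1$. Set $\mu_j=0$ for all other $j$. Put $\eta_a=\exp(\rho\phi(a))$, multiplied by $\exp\mu_j$ when $a=x_{2k-j}-x_0$ with $1\le j\le d$.

As $\rho\to\infty$, the ratios $\eta_a^2/(\eta_{a-1}\eta_{a+1})$ tend to infinity. So $\eta\in\Omega_n$ for large $\rho$. By strict concavity, every minor of $(\eta_{x_j-x_i})$ with nonzero diagonal is asymptotic to its diagonal product. In particular the three off-diagonal blocks are invertible. Moreover, the minor $\delta_j$ on the first $k+j$ rows and last $k+j$ columns satisfies
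\begin{equation}\label{minor}
\log\delta_j=\rho\,l_j+\mu_j+o(1),
\end{equation}
uniformly in $\mu$. Fix a large $\rho$.

Let $T$ be a large integer, and put $Y=T^L$. Form the real matrix $H_X$ from the numbers $T^a\eta_a$, rounded down to integers for $a<gk^2$. Its diagonal blocks $A_i$ are integral. Write its other blocks as $Y\beta$, $Y\beta'$ and $Y^2\zeta$, and put $\bar H=A_2-\beta'\zeta^{-1}\beta$.

Then $\bar H_{ij}=T^{y_j-y_i}\bar h_{ij}$, where $\bar h$ converges as $T\to\infty$. Since $k$ is even, the upper right $j\times j$ minor of the limit is $\delta_j/\delta_0$. In the Laplace expansion of the coefficient of $t^j$ in $\det(\bar H-t\bar H^\top)$, a single term carries the highest power of $T$. It shows that this coefficient is asymptotic to
\[
T^{2(w_1+\dots+w_j)}\,\delta_j\delta_{k-j}/\delta_0^2 .
\]
The polynomial is reciprocal and the $w_j$ decrease strictly. So for large $T$ its roots $-\lambda_j$ are real and simple, with $\lambda_j\lambda_{k+1-j}=1$ and
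\[
\lambda_j\sim T^{2w_j}\,\frac{\delta_j\,\delta_{k-j}}{\delta_{j-1}\,\delta_{k-j+1}} .
\]

By \eqref{minor}, the continuous map
\[
\mu\longmapsto(-\log\lambda_1,\ \log\lambda_2,\ \dots,\ \log\lambda_d)
\]
differs by at most 1 from a map $\mu\mapsto o+\mu'$. The coordinate sum of $o$ is
\[
2(-w_1+w_2+\dots+w_d)\log T+\rho\,\Sigma(\phi),
\]
which is zero by \eqref{wsum} and the choice of $\phi$. By Brouwer's fixed point theorem, the image of the map contains the ball of radius $\varrho$ about $o$.

\emph{Passing to integers.} Let $\tau$ be a totally positive unit whose logarithmic embedding lies in this ball. Choose $\mu$ so that the conjugates of $\tau$ are $\lambda_1^{-1},\lambda_2,\dots,\lambda_d$. They are distinct, and no product of two of them, equal or not, is 1. Let $\Theta\in GL_d(\Z)$ be the companion matrix of $-\tau$.

Put $\Xi=\bar H^{-\top}\bar H$. Let $e$ be a sum of unit eigenvectors of $\Xi$, one for each conjugate of $-\tau$. Put $\xi=(e,\Xi e,\dots,\Xi^{d-1}e)$. Then $\bar H\xi=\bar H^\top\xi\Theta$. It follows that $\xi^\top\bar H\xi$ is fixed by $G\mapsto\Theta^\top G\Theta$. This map does not have the eigenvalue 1, so $\xi^\top\bar H\xi=0$.

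The matrices $A_i,\beta,\beta',\zeta,\bar H$ arise from matrices that are bounded in $T$, with bounded inverses, by scaling rows and columns by powers of $T$. The exponents do not involve $L$. The eigenvalues of $\Xi$ are separated by at least a fixed power of $T$, so its spectral projections are bounded by one. The matrix $\xi$ is a matrix of unit eigenvectors times a Vandermonde matrix, so it has a left inverse with such a bound too.

Hence the hypotheses of Lemma \ref{round} hold for large $T$, with a constant $c$ depending only on $d$. Increase $c$ so that all entries of $\beta,\beta',\zeta$ exceed $T^{1-c}$. Since $c$ does not depend on $L$, we may assume that $L\ge2c'$ was chosen at the start. We apply the lemma with $b=T^{L/2}$.

It gives an integer matrix $H$ with $\det(H+\tau H^\top)=0$. The differences between clusters are distinct, so we can define $h_a$ to be the corresponding entry of $H$ when $a$ is a difference of $X$. Put $h_a=\lfloor T^a\eta_a\rfloor$ otherwise. Then $H=H_X$, and $h_a/T^a=\eta_a+o(1)$ uniformly. So $(h_a/T^a)$ lies in a fixed compact subset of $\Omega_n$.

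By Lemmas \ref{waring} and \ref{dense}, $h$ comes from a $(2m+1)$-balanced symmetry. By Theorem \ref{even}, $D_X$ is the Poincar\'e polynomial of an even symmetry. Since $D_X(-\tau)=0$, we have $\tau\in\mathcal U$.
\end{proof}

\begin{thm}\label{main}
Let $f\in\Z[t]$ have only negative roots, and constant and leading coefficients equal to $1$. Then there is an even Hecke operator $R$ with $q=1$, defined over $\Q$, such that $f$ divides $P_R$.
\end{thm}

\begin{proof}
Let $-\theta$ be a root of $f$. Then $\theta$ is a totally positive unit. Choose a totally real field $K\ni\theta$ of degree at least 3. By Dirichlet's theorem, the logarithms of its totally positive units form a lattice in the hyperplane of coordinate sum zero. For large $\varrho$, the ball of Proposition \ref{ball} therefore contains the logarithms of two such units of the form $\tau$ and $\theta\tau$. Since $\mathcal U$ is a group, $\theta\in\mathcal U$.

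For each root of $f$, counted with multiplicity, take an even symmetry whose polynomial vanishes there. Their sum is the required operator.
\end{proof}

\begin{cor}
Over any field of characteristic zero, consider Hecke operators with $q$ equal to $1$ or not a root of unity.
\begin{enumerate}
\item[(i)] A number is a root of the Poincar\'e polynomial of an even Hecke operator if and only if it is a totally negative algebraic unit.
\item[(ii)] A number is a zero, respectively a pole, of the Poincar\'e series of a closed Hecke operator if and only if it is a totally negative, respectively totally positive, algebraic unit.
\item[(iii)] Every totally real number field is generated by a root of the Poincar\'e polynomial of an even Hecke operator.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity in (i) and (ii) follows from the sign theorem of \cite{Hai} and the reciprocity theorem of \cite{DH}. Sufficiency follows from Theorem \ref{main}, using $-R$ for the poles. For (iii), Dirichlet's theorem gives a totally positive unit with distinct conjugates in any totally real field.
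\end{proof}

\end{document}
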